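# Drawing Graphs with Far Fewer Arcs than Segments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The segment number of a planar graph is the least number of line segments that make up a crossing-free straight-line drawing of the graph. The arc number is its counterpart for circular arcs. Counting the supporting lines or circles instead gives the line cover number and the circle cover number. Goeßmann et al. asked whether the segment number is always at most three times the arc number. Kryven, Ravsky, and Wolff asked whether the circle cover number can grow asymptotically more slowly than the line cover number.

We answer both questions. There are 3-connected planar graphs with $n$ vertices whose arc number is $O(\sqrt n)$ and whose segment number is $\Omega(n^{5/6})$. The ratio of the two numbers is bounded for maximum degree 3 and unbounded for maximum degree 4. Moreover, there are $n$-vertex trees whose line cover number exceeds their circle cover number by a factor of at least $(\log n)^{3/2-o(1)}$.

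**Keywords:** circular arcs, visual complexity, segment number, arc number, charging argument

## 1 Introduction

A *straight-line drawing* of a graph represents the vertices by distinct points and the edges by line segments. In a *circular-arc drawing*, edges may also be arcs of circles. Several edges can line up to form a single geometric object, so a drawing may consist of far fewer objects than the graph has edges. The number of these objects is called the *visual complexity* of the drawing [16].

Dujmović et al. [5] introduced the *segment number* $\operatorname{seg}(G)$ of a planar graph $G$. A *segment* of a straight-line drawing is a maximal set of edges whose union is a line segment, and $\operatorname{seg}(G)$ is the least number of segments in a crossing-free straight-line drawing of $G$. They showed that a tree with $\eta$ vertices of odd degree has segment number $\eta/2$ and that some $n$-vertex triangulations need $2n-2$ segments. Schulz [16] defined the *arc number* $\operatorname{arc}(G)$ analogously for circular-arc drawings. Hültenschmidt et al. [10] showed that $(5n-11)/3$ arcs suffice for triangulations.

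Clearly $\operatorname{arc}(G)\le\operatorname{seg}(G)$. The octahedron has segment number 9 and arc number 3 [12]. Goeßmann et al. [9, Appendix F] studied the ratio $\operatorname{seg}(G)/\operatorname{arc}(G)$ for two classes of graphs and asked whether it is at most 3 for every planar graph. To our knowledge, no larger ratio was known.

Chaplick et al. [3] counted lines rather than segments. The *line cover number* $\rho^1_d(G)$ is the least number of lines that cover a crossing-free straight-line drawing of $G$ in $\mathbb R^d$. Kryven et al. [12] defined the *circle cover number* $\sigma^1_d(G)$ in the same way. They asked whether there is a family of planar graphs for which $\sigma^1_2$ grows asymptotically more slowly than $\rho^1_2$.

Our main result is a family of 3-connected planar graphs of maximum degree 8 with
$$\operatorname{seg}(G)=\Omega\big(\operatorname{arc}(G)^{5/3}\big)\qquad\text{and}\qquad \operatorname{seg}(G)/\operatorname{arc}(G)=\Omega(n^{1/3});$$
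see Section 2. In Section 3 we show that the ratio is always $O(\sqrt n)$ and that 4 is the smallest maximum degree for which it is unbounded. In Section 4 we answer the question of Kryven et al. affirmatively, even for trees. Section 5 lists what remains open, including the exact growth of both ratios.

One obstacle to straightening arcs is that two of them can cross twice and bound a *lens*. This cannot yield the exponent $5/3$: an arrangement of $m$ circles can be cut into $O(m^{3/2}\log m)$ pieces that form no lens [13], and the exponent was recently lowered to $13/9+\varepsilon$ [4]. Eppstein et al. [7] showed that pseudolines, which form no lenses, can also require many bends, but their curves need not be arcs. We instead lay slightly curved arcs over a grid with diagonals. Wherever a straight-line drawing has few segment endpoints, it reproduces most of the grid up to a projective transformation, and the grid then detects the curvature of the arcs. A charging argument adds up these local obstructions.

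All graphs are simple and have at least one edge. All drawings are *crossing-free*, that is, edges meet only in common endpoints and contain no other vertices. Lines count as circles, and a full circle counts as an arc. A *lattice point* is a point of $\mathbb Z^2$.

## 2 A Lower Bound for the Segment–Arc Ratio

Let $k\ge10$ be an integer, let $m=k^3$, and let $R=[0,m]\times[0,3m]$. The *grid segments* are the intersections of positive length of $R$ with the lines
$$x=i,\qquad y=i,\qquad x+y=i,\qquad x-y=i\qquad(i\in\mathbb Z).$$
There are $12m$ of them. They divide each unit square of $R$ into four *grid triangles*.

For $0\le x\le m$, let
$$f(x)=C-\sqrt{16m^2-(x+m)^2},$$
where $C$ is a transcendental number such that $0<f(0)<1$. The graph of $f$ is a circular arc. Direct computation gives
$$0<f<\frac m2,\qquad f'(0)=\frac1{\sqrt{15}},\qquad f'(m)=\frac1{\sqrt3},\qquad \frac1{4m}\le f''\le\frac1{2m}.\tag{1}$$
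In particular, $0<f'<1$. For $j\in\{m,\dots,2m-1\}$, let $\alpha_j$ be the arc $y=f(x)+j$. These arcs are pairwise disjoint and lie in $R$. By the choice of $C$, they avoid the corners of the grid triangles. Each arc meets each grid segment at most once, and it does so transversally.

We refer to the grid segments and the arcs $\alpha_j$ as *curves*. Let $G_k$ be the graph whose vertices are the points on at least two curves and whose edges are the pieces of curves between consecutive vertices. We identify $G_k$ with this drawing.

**Lemma 2.1.** *The graph $G_k$ is 3-connected, has $\Theta(m^2)$ vertices and maximum degree 8, and satisfies $\operatorname{arc}(G_k)\le13m$.*

*Proof.* There are $13m$ curves, any two share at most one point, and at most four pass through any point. Every lattice point in $R$ is a vertex. It remains to show 3-connectivity.

Any two points of a grid triangle satisfy $|\Delta x|+|\Delta y|\le1$. Hence their values of $y-f(x)$ differ by less than 1, unless they are the ends of a vertical side. So each grid triangle meets at most one arc. This arc crosses each of the three lines bounding the triangle at most once, so it traverses the triangle in one piece, from one side to another. Replace each such piece by its chord. This splits the grid triangle into a triangle and a strictly convex quadrilateral.

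In the resulting drawing, every inner face is a convex polygon, and every vertex on its boundary is a corner. Thus two inner faces are disjoint or meet in a single vertex or a single edge. The same holds for an inner face and the outer face, because a grid triangle that meets the boundary of $R$ does so in one corner or one side. A plane graph whose faces are bounded by cycles and meet only in this way is 3-connected [14]. ∎

Now fix any straight-line drawing $\Gamma$ of $G_k$, and write $\Gamma(v)$ for the point that represents a vertex $v$. We call $v$ *marked* if $\Gamma(v)$ is an endpoint of a segment of $\Gamma$.

Let $v$ be an unmarked vertex in the interior of $R$. In $\Gamma$, the edges at $v$ form collinear pairs, so each edge is collinear with the edge opposite to it in the cyclic order around $v$. In the original drawing, opposite edges belong to the same curve. By Lemma 2.1 and Whitney's theorem on the unique embedding of 3-connected planar graphs [14], the two cyclic orders agree up to reversal. This yields the following.

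**Observation 2.2.** *Consider a path along one curve whose inner vertices are unmarked and lie in the interior of $R$. In $\Gamma$, the path is a line segment, and its vertices appear on this segment in their order along the path.*

We now prove the main theorem. The proof relies on a local statement, Lemma 2.6, which we derive afterwards from two geometric lemmas.

**Theorem 2.3.** *For infinitely many $n$, there is a 3-connected planar graph with $n$ vertices and maximum degree 8 whose arc number is $O(\sqrt n)$ and whose segment number is $\Omega(n^{5/6})$.*

*Proof.* The graph $G_k$ has $n=\Theta(k^6)$ vertices. By Lemma 2.1, it suffices to show that $\Gamma$ has $\Omega(k^5)$ segments.

Let $S$ be the set of rational numbers in $[1/3,1/2]$ whose denominator $q$ in lowest terms satisfies $k<q\le2k$. Since coprime pairs have density $6/\pi^2$ in large dilates of a fixed polygon, $|S|=\Theta(k^2)$. For $s\in S$, let $x_s$ be the solution of $f'(x_s)=s$. Both $1/3-f'(0)$ and $f'(m)-1/2$ exceed $1/16$, and distinct elements of $S$ differ by at least $1/(4k^2)$. Since $f''\le1/(2m)$, it follows that
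$$\frac m8\le x_s\le\frac{7m}8\qquad\text{and}\qquad|x_s-x_{s'}|\ge\frac k2\quad\text{for }s\ne s'.\tag{2}$$

For $s\in S$ and $J\in\{m,m+k,\dots,2m-k\}$, the *window* $W(s,J)$ is the closed axis-parallel square of side length $16k$ centered at $(x_s,f(x_s)+J)$. Windows are regions of the original drawing, not of $\Gamma$. By (1) and (2), they lie in the interior of $R$. There are $k^2|S|=\Theta(k^4)$ windows.

We give each marked vertex one unit of charge. The total charge is at most twice the number of segments of $\Gamma$. Next, each marked vertex sends $1/561$ units to every window that contains it. By (2), these windows have at most 33 different values of $s$, and for each $s$ they have at most 17 values of $J$. As $33\cdot17=561$, no vertex sends more than it has.

By Lemma 2.6, every window contains at least $k/16$ marked vertices and hence receives $\Omega(k)$ units. The total charge is therefore $\Omega(k^5)$. ∎

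The first of the two geometric lemmas finds, near each $x_s$, three lattice points that certify that the graph of $f$ is curved. The use of rational slopes with denominators of order $m^{1/3}$ goes back to Jarník's work on lattice points on convex curves [11].

**Lemma 2.4.** *For every $s\in S$, there are collinear lattice points $p_i=(\xi_i,\eta_i)$, $i\in\{1,2,3\}$, with $x_s-6k\le\xi_1<\xi_2<\xi_3\le x_s+6k$ such that*
$$0<f(\xi_1)-\eta_1<1,\qquad -1<f(\xi_2)-\eta_2<0,\qquad 0<f(\xi_3)-\eta_3<1.$$

*Proof.* Let $q$ be the denominator of $s$, and let $h(x)=f(x)-f(x_s)-s(x-x_s)$ be the height of the graph of $f$ above its tangent at $x_s$. By (1),
$$\frac{(x-x_s)^2}{8k^3}\le h(x)\le\frac{(x-x_s)^2}{4k^3}.$$

Each line $y=sx+i/q$ with $i\in\mathbb Z$ contains lattice points, and their $x$-coordinates form an arithmetic progression with difference $q\le2k$. Consecutive lines of this form have vertical distance $1/q<1/k$. Hence one of them, say $\ell$, lies above the tangent at a vertical distance $t$ with $1/k<t\le2/k$. Choose lattice points $p_1,p_2,p_3$ on $\ell$ with
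$$4k<x_s-\xi_1\le6k,\qquad|\xi_2-x_s|\le k,\qquad4k<\xi_3-x_s\le6k.$$

Then $f(\xi_i)-\eta_i=h(\xi_i)-t$. We have $0\le h(\xi_2)\le1/(4k)$ and, for $i\in\{1,3\}$, we have $2/k<h(\xi_i)\le9/k$. Since $k\ge10$, the claim follows. ∎

The second lemma says that a small block of the grid is projectively rigid. It is a finite relative of the classical fact that four families of lines determine a collineation; see Prenowitz [15]. For a lattice point $p$, let $B_r(p)=p+[-r,r]^2$. We call $p$ *clean* if $B_2(p)$ lies in the interior of $R$ and contains no marked vertex.

**Lemma 2.5.** *For every clean lattice point $p$, there is a projective transformation $\pi_p$ with the following properties.*

1. *For each of the nine lattice points $v\in B_1(p)$, it holds that $\pi_p(\Gamma(v))=v$.*
2. *For any two such points $u$ and $v$, the transformation $\pi_p$ maps the line segment $\Gamma(u)\Gamma(v)$ onto the line segment $uv$.*

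*Moreover, if $p$ and $p'$ are clean and have distance 1, then $\pi_p=\pi_{p'}$.*

*Proof.* Translate the coordinates so that $p=(0,0)$. By Observation 2.2, the part of any grid segment in $B_2(p)$ is straight in $\Gamma$. In particular, the diagonals of $B_1(p)$ are drawn as two line segments that cross properly. So the corners of $B_1(p)$ are drawn as the corners of a strictly convex quadrilateral $Q$, and the sides of $B_1(p)$ are drawn as the sides of $Q$.

Write the corners of $Q$, in cyclic order, as vectors $w_1,\dots,w_4\in\mathbb R^3$ with third coordinate 1. Since the diagonals cross, there are positive numbers $\lambda_i$ with $\lambda_1w_1+\lambda_3w_3=\lambda_2w_2+\lambda_4w_4$. Hence an invertible linear map sends the vectors $\lambda_iw_i$ to the corresponding vectors $(\pm1,\pm1,1)$. Let $\pi_p$ be the projective transformation that it induces. As the $\lambda_i$ are positive, $\pi_p$ maps $Q$ onto $B_1(p)$, and it maps line segments in $Q$ onto line segments. Thus property 2 follows from property 1.

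Write $[i,j]$ for the point $\pi_p(\Gamma((i,j)))$ of the projective plane. By construction, $[i,j]=(i,j)$ for the four corners, and hence $[0,0]=(0,0)$. The middle row and the middle column are straight and pass through the origin. So there are $a,b\in(-1,1)$ with
$$[0,1]=(a,1),\quad[0,-1]=(-a,-1),\quad[1,0]=(1,b),\quad[-1,0]=(-1,-b).$$
We have to show that $a=b=0$.

The point $[2,1]$ lies on the line $y=1$ and on the line through $[0,-1]$ and $[1,0]$. The point $[2,-1]$ lies on the line $y=-1$ and on the line through $[0,1]$ and $[1,0]$. Therefore,
$$[2,1]=\Big(\frac{2+a-ab}{1+b},\,1\Big)\qquad\text{and}\qquad[2,-1]=\Big(\frac{2-a-ab}{1-b},\,-1\Big).$$
The line through these two points also contains $[2,0]$ and $[2,2]$. Its equation is
$$(1-b^2)\,x-(a-2b+ab^2)\,y=2(1-ab).\tag{3}$$
Symmetrically, $[0,2]$ and $[2,2]$ lie on the line
$$(1-a^2)\,y-(b-2a+a^2b)\,x=2(1-ab).\tag{4}$$

The point $[2,2]$ lies on the line $x=y$ and is not the origin, so it has homogeneous coordinates $(1:1:z)$ for some $z$. Substituting them into the homogeneous forms of (3) and (4) and subtracting gives
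$$(a-b)(a+b+ab-3)=0.$$
Since $|a|,|b|<1$, we obtain $a=b$.

Now (3) and (4) read $x+ay=2$ and $ax+y=2$. Intersecting these lines with the middle row $y=ax$ and the middle column $x=ay$, respectively, gives
$$[2,0]=\frac{(2,\,2a)}{1+a^2}\qquad\text{and}\qquad[0,2]=\frac{(2a,\,2)}{1+a^2}.$$
These two points are distinct and span the line $x+y=2(1+a)/(1+a^2)$. This line must contain $[1,1]=(1,1)$. Thus $a=a^2$, and so $a=0$.

Finally, if $p$ and $p'$ have distance 1, then $B_1(p)\cap B_1(p')$ contains the four corners of a unit square. The transformations $\pi_p^{-1}$ and $\pi_{p'}^{-1}$ agree on these four points in general position, so they are equal. ∎

**Lemma 2.6.** *Every window contains at least $k/16$ marked vertices.*

*Proof.* Suppose that $W=W(s,J)$ contains $\mu<k/16$ marked vertices. Let $W'$ be the concentric square of side length $14k$. Then $B_2(p)\subseteq W$ for every lattice point $p\in W'$.

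Group the lattice points of $W'$ into rows and columns. Call a row or column *spoiled* if its supporting line has distance at most 2 from a marked vertex in $W$. At most $5\mu$ rows and at most $5\mu$ columns are spoiled, and all points of the other rows and columns are clean. There are at least $14k$ columns, so some column is unspoiled. This column meets every unspoiled row. By Lemma 2.5, all points $p$ in unspoiled rows therefore have the same transformation $\pi_p$, which we denote by $\pi$.

Let $p_1,p_2,p_3$ be the points that Lemma 2.4 provides for $s$. For each $j\in\{J,\dots,J+k-1\}$, the square $W'$ contains the three points $p_i+(0,j)$ and the part of $\alpha_j$ with $\xi_1\le x\le\xi_3$. For at most $15\mu$ values of $j$, one of the three points lies in a spoiled row. Since the arcs are disjoint, there are at most $\mu$ values of $j$ for which $\alpha_j$ has a marked vertex in $W$. As $16\mu<k$, we can fix a value of $j$ for which neither happens.

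Let $u_i=p_i+(0,j)$, and let $\ell$ be the line through $u_1,u_2,u_3$. Let $c_i$ be the vertex where $\alpha_j$ crosses the grid segment $x=\xi_i$. By Lemma 2.4, $c_i$ lies in the open vertical unit segment directly above $u_i$ if $i\in\{1,3\}$, and in the one directly below $u_i$ if $i=2$. The point $u_i$ is clean, and $\pi_{u_i}=\pi$. So, by Observation 2.2 and Lemma 2.5, the point $c_i'=\pi(\Gamma(c_i))$ lies in the same open unit segment as $c_i$.

Thus $c_1'$ and $c_3'$ lie strictly above $\ell$, while $c_2'$ lies strictly below $\ell$. Their $x$-coordinates are $\xi_1<\xi_2<\xi_3$, so they are not collinear. However, the path from $c_1$ to $c_3$ along $\alpha_j$ has no marked vertex. By Observation 2.2, the points $\Gamma(c_1),\Gamma(c_2),\Gamma(c_3)$ are collinear, and so are their images under $\pi$. This is a contradiction. ∎

This finishes the proof of Theorem 2.3.

## 3 Upper Bounds and Graphs of Small Degree

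In this section, we bound the ratio from above and determine for which maximum degrees it is bounded. The upper bound adapts the counting of intersection points that Chaplick et al. [3] and Kryven et al. [12] used for cover numbers.

**Lemma 3.1.** *Every planar graph $G$ with $n$ vertices satisfies $\operatorname{seg}(G)\le6\operatorname{arc}(G)^2$ and $\operatorname{seg}(G)\le\sqrt{18n}\,\operatorname{arc}(G)$. If $G$ has maximum degree at most 3, then $\operatorname{seg}(G)\le9\operatorname{arc}(G)$.*

*Proof.* Let $c$ be the number of components of $G$ that are cycles. Cutting $G$ at all vertices of degree other than 2 partitions its edges into
$$\tau=c+\frac12\sum_{\deg(v)\ne2}\deg(v)$$
paths and cycles. Shorten each of them that has more than three edges to exactly three edges. The resulting graph is simple and planar, so it has a straight-line drawing. Since $G$ is a subdivision of this graph, $\operatorname{seg}(G)\le3\tau$.

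Consider a drawing of $G$ with $A=\operatorname{arc}(G)$ arcs. Then $c\le A$, and there are at most $2A$ vertices of degree 1. A vertex $v$ of degree at least 3 lies on $A_v\ge2$ arcs, and $\deg(v)\le2A_v\le4\binom{A_v}2$. Two arcs share at most two points, so the degrees of these vertices sum to at most $4A(A-1)$. Hence $\tau\le2A^2$ and $\operatorname{seg}(G)\le6A^2$. Multiplying this with $\operatorname{seg}(G)\le3n$ gives the second bound.

Now suppose that $G$ has maximum degree at most 3 and has $\eta$ vertices of odd degree. Each of them is an endpoint of an arc, so $A\ge c+\eta/2$. Thus $\tau\le c+3\eta/2\le3A$. ∎

For maximum degree 4, we use the known way of turning point–line incidences into lenses (see Agarwal et al. [1]) and apply it to a configuration of Elekes [6].

**Theorem 3.2.** *For infinitely many $n$, there is a planar graph $H$ with $n$ vertices and maximum degree 4 such that $\operatorname{seg}(H)/\operatorname{arc}(H)=\Omega(n^{1/6})$.*

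*Proof.* For $k\ge2$, consider the $k^3$ lines $y=ax+b$ with $a\in\{1,\dots,k\}$ and $b\in\{1,\dots,k^2\}$. Let $P$ be the set of points on these lines with $x\in\{1,\dots,k\}$. Then $|P|\le2k^3$, and there are $k^4$ incidences between $P$ and the lines.

Choose $\theta>0$ such that any two non-parallel lines form an angle larger than $2\theta$. Draw a circle of radius $\varepsilon$ around each point of $P$. Translate each line along its upward normal by a distance in $(\varepsilon\cos\theta,\varepsilon)$, choosing the distances so that no three lines are concurrent. If $\varepsilon$ is small, the disks are disjoint, and each line meets only the disks of its $k$ original points. From each of these disks, it cuts off a cap with central angle less than $2\theta$, centered in the direction of its normal. Lines through the same point of $P$ have different slopes, so the $k^4$ caps are pairwise disjoint.

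Clip each line to a line segment that contains all of its crossings in its interior. Place vertices at the ends of these segments and at all crossings. Place one further vertex on each piece of a circle between consecutive crossings. This yields a simple plane graph $H$ with maximum degree 4 and $n=O(k^6)$ vertices, and $\operatorname{arc}(H)\le3k^3$.

Each cap is bounded by a 3-cycle of $H$ that has a vertex of degree 2. In a straight-line drawing, the two edges at this vertex cannot be collinear, so two segments end there. These $k^4$ vertices are distinct, and each segment has two ends. Hence $\operatorname{seg}(H)\ge k^4$, and the ratio is at least $k/3$. ∎

**Corollary 3.3.** *The ratio $\operatorname{seg}(G)/\operatorname{arc}(G)$ is bounded on the planar graphs of maximum degree at most $\Delta$ if and only if $\Delta\le3$.*

## 4 A Lower Bound for the Line–Circle Ratio

One line can cover many segments, so the preceding results do not separate the two cover numbers. For this we use vertices of high degree and two classical results.

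The first is the Szemerédi–Trotter theorem [17]: $N$ points and $L$ lines in the plane have $O((NL)^{2/3}+N+L)$ incidences. By a generic projection, the same bound holds in $\mathbb R^3$.

The second concerns the number $r(t)$ of lattice points at distance $\sqrt t$ from the origin. For every fixed positive integer $\beta$,
$$\sum_{1\le t\le x}r(t)^\beta=\Theta\big(x(\log x)^{2^{\beta-1}-1}\big);\tag{5}$$
see Wilson [18] and Blomer and Granville [2].

Our circles are centered at lattice points, as in Erdős's construction for distinct distances [8]. It is known that such circles exceed the Szemerédi–Trotter bound by a logarithmic factor. We select the radii that suit our purpose and then turn the incidences into a tree.

**Lemma 4.1.** *Let $x$ be sufficiently large, and let $\lambda=\log x$. There are a number $\kappa\ge\lambda^{3/2}$ and a set $T$ of integers in $[1,x]$ such that $r(t)\ge\kappa$ for all $t\in T$ and $|T|\kappa^3=\Omega(x\lambda^3/\log\lambda)$.*

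*Proof.* By (5), the sum of $r(t)^3$ over $1\le t\le x$ is $\Theta(x\lambda^3)$. The terms with $r(t)<\lambda^{3/2}$ contribute at most $\lambda^{3/2}\sum r(t)^2=O(x\lambda^{5/2})$. The terms with $r(t)>\lambda^5$ contribute at most $\lambda^{-5}\sum r(t)^4=O(x\lambda^2)$. The remaining values of $r(t)$ are covered by $O(\log\lambda)$ intervals $[\kappa,2\kappa)$ with $\kappa\ge\lambda^{3/2}$. Choose the interval with the largest contribution, and let $T$ consist of the integers $t\in[1,x]$ with $r(t)$ in this interval. ∎

A *caterpillar* is a tree that consists of a path, called its *spine*, and leaves attached to the spine.

**Theorem 4.2.** *For infinitely many $n$, there is a caterpillar $F$ with $n$ vertices such that*
$$\frac{\rho^1_2(F)}{\sigma^1_2(F)}\ \ge\ \frac{\rho^1_3(F)}{\sigma^1_2(F)}\ =\ \Omega\bigg(\frac{(\log n)^{3/2}}{\sqrt{\log\log n}}\bigg).$$

*Proof.* Let $w$ be a large integer, and apply Lemma 4.1 with $x=w^2$. Consider the $M=x|T|$ circles with center in $\{1,\dots,w\}^2$ and radius $\sqrt t$ for some $t\in T$. All lattice points on these circles belong to $P=\{1-w,\dots,2w\}^2$, which has $N=9x$ points. The number of incidences between $P$ and the circles is $I=x\sum_{t\in T}r(t)$. Thus $I\ge M\kappa$ and $I=O(x^2)$.

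The spine of $F$ visits the points of $P$ row by row, alternately from left to right and from right to left. It is covered by $3w$ horizontal and two vertical lines. For each incidence of a point $p$ with a circle, we attach a leaf to $p$ and draw its edge as a short arc of that circle. Any two of our circles and lines share at most two points, so the drawing is crossing-free if these arcs are short enough. Hence
$$\sigma^1_2(F)\le M+3w+2=O(M).$$
The caterpillar has $n=N+I$ vertices, so $\log n=\Theta(\lambda)$.

Now suppose that $L$ lines cover a straight-line drawing of $F$ in $\mathbb R^3$. A line covers at most two edges at any vertex. So the $N$ spine vertices have at least $I/2$ incidences with the lines, and
$$M\kappa=O\big((NL)^{2/3}+N+L\big).$$
Since $N\le9M$ and $\kappa$ tends to infinity, the term $N$ can be dropped. It follows that
$$\frac LM=\Omega\bigg(\min\Big\{\kappa,\ \frac{\sqrt{M\kappa^3}}N\Big\}\bigg)=\Omega\bigg(\min\Big\{\kappa,\ \sqrt{\frac{|T|\kappa^3}x}\Big\}\bigg)=\Omega\bigg(\frac{\lambda^{3/2}}{\sqrt{\log\lambda}}\bigg).$$
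Finally, $\rho^1_2(F)\ge\rho^1_3(F)$, because a drawing in the plane is also a drawing in $\mathbb R^3$. ∎

## 5 Open Problems and Conjectures

By Theorem 2.3 and Lemma 3.1, the largest segment–arc ratio of an $n$-vertex planar graph is $\Omega(n^{1/3})$ and $O(n^{1/2})$. We have not determined its exact order. We conjecture that the lower bound is essentially tight, and more strongly that $\operatorname{seg}(G)=O(\operatorname{arc}(G)^{5/3+\varepsilon})$ for every $\varepsilon>0$.

The graphs $G_k$ have $\Theta(n)$ quadrilateral faces, and our bound on the arc number does not survive triangulating them. Is the segment–arc ratio bounded for triangulations?

The caterpillars in Theorem 4.2 have unbounded degree, and the gap that we prove for them is polylogarithmic. Can the line cover number exceed the circle cover number by a polynomial factor? Is their ratio unbounded for planar graphs of bounded degree?
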